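\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\def\E{{\bf E}}
\def\Pr{{\bf Pr}}
\def\a{\alpha}
\def\g{\gamma}
\def\d{\delta}
\def\e{\varepsilon}
\def\l{\lambda}
\def\whp{{\bf whp}}
\def\one{{\bf 1}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\proofstart}{\noindent{\bf Proof\hspace{2em}}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}\medskip}

\begin{document}
\title{The emergence of a giant component in pseudo-random subgraphs of
arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be any graph on $n$ vertices. Let $H$ be a random subgraph that contains
each edge with probability $p$, where the edges are only assumed to be $k$-wise
independent. We show that if $k\geq C\e^{-1}\log n$ then the size of the largest
component of $H$ lies in distribution, up to an error $1/n$, between its sizes in
fully independent percolation at $(1-\e)p$ and at $(1+\e)p$. The same holds for
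connectivity and for connections between given vertices. So logarithmic
independence determines the percolation threshold of every graph. The bound on $k$
is optimal up to the constant for $1/\log n\leq\e\leq1$. On spectral expanders of
growing degree we obtain the full Erd\H{o}s--R\'enyi picture from
$O(\log n)$-wise independence, whereas an $o(\log n)$-wise independent version of
$G(n,\a/n)$ may have no giant component, however large the constant $\a$ is.
\end{abstract}

\section{Introduction}
A random subgraph has two ingredients, the host graph and the coins that select its
edges. Erd\H{o}s and R\'enyi \cite{ER} found the giant component when the host is
complete and the coins are independent. Frieze, Krivelevich and Martin \cite{FKM}
showed that the host need only be pseudo-random. In this paper the coins are
pseudo-random, and the host is arbitrary.

Let $G=(V,E)$ be a simple graph on $n\geq2$ vertices and let $0<p<1$. As usual,
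$G_p$ keeps each edge independently with probability $p$. A random spanning
subgraph $H$ of $G$ is a {\em $k$-wise independent $p$-subgraph} if each edge
appears with probability $p$ and any $k$ or fewer edges appear independently.
Nothing else is assumed about its law. Such an $H$ may be supported on only
$n^{O(k)}$ graphs \cite{ABI}. One therefore cannot take a union bound over all
cuts, nor expose a first round of edges and then sprinkle a second, and the usual
proofs that large components merge do not apply.

Alon and Nussboim \cite{AN} began the study of this model for $G=K_n$. They proved,
among much else, that $O(\log n)$-wise independence gives connectivity when $p$ is
a large multiple of $(\log n)/n$. Doron, Murtagh, Vadhan and Zuckerman \cite{DMVZ}
used logarithmic independence to construct spectral sparsifiers. Recently
Putterman, Vadhan and Zaripov \cite{PVZ} showed that it keeps a graph connected at
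$p=1/2$ if the minimum cut is a large multiple of $\log n$. These results concern
densities at which the subgraph is connected, and they do not aim at the exact
threshold. Benjamini, Gurel-Gurevich and Peled \cite{BGP} posed the general problem
of how much independence is needed to force a sharp threshold to stay in its place.
For crossings of the $n\times n$ grid they showed that any $k\gg\log n$ is enough.
We know of no such result for general graphs, or for the giant component of
$G(n,\a/n)$.

We write $L(F)$ for the number of vertices in a largest component of a graph $F$.
An event holds \whp\ if its probability tends to 1 as $n\to\infty$, and
$f\gg g$ means $f/g\to\infty$. Logarithms are natural. Given $\e>0$, define $p^+$
and $p^-$ by multiplying and dividing the odds $p/(1-p)$ by $1+\e$:
\[
p^+=\frac{(1+\e)p}{1+\e p},\qquad p^-=\frac{p}{1+\e(1-p)}.
\]
Thus $p/(1+\e)\leq p^-\leq p\leq p^+\leq(1+\e)p$.

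\begin{theorem}\label{th1}
There is an absolute constant $C$ with the following property. Let $G$ be any graph
on $n$ vertices, let $0<\e\leq n$ and $0<\d<1$, and let $H$ be a $k$-wise
independent $p$-subgraph of $G$ with
\begin{equation}\label{kbound}
k\geq\frac{C\log(n/\d)}{\log(1+\e)}.
\end{equation}
Then
\begin{equation}\label{sandwich}
\Pr(G_{p^-}\in A)-\d\ \leq\ \Pr(H\in A)\ \leq\ \Pr(G_{p^+}\in A)+\d
\end{equation}
whenever $A$ is one of the following properties.
\begin{itemize}
\item[(a)] There is a component with at least $j$ vertices, for a given $j$.
\item[(b)] The graph is connected.
\item[(c)] Two given vertices lie in the same component.
\end{itemize}
\end{theorem}

There is no assumption on degrees, expansion or symmetry, and one need not know
where the threshold of $G$ is. Threshold theorems for the largest component, such
as those for the hypercube \cite{AKS} and for general graphs in terms of the
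spectral radius \cite{CMW}, thus carry over to $O(\log n)$-wise independence with
the same critical probability. We may also let $\e\to0$. Take $G=K_n$ and
$p=(1+\eta)/n$, where $n^{-1/3}\ll\eta\ll1$. By \cite{Luc} and Theorem \ref{th1},
$k\gg\eta^{-1}\log n$ gives $L(H)=(2+o(1))\eta n$ \whp. Inside the critical window,
$k\gg n^{1/3}\log n$ gives Aldous's limit law \cite{Ald} for $n^{-2/3}L(H)$.
Finally, when $p$ has $O(\log n)$ binary digits, running through the sample space of
\cite{ABI} computes a number between the two sides of \eqref{sandwich}
deterministically, in time $n^{O(k)}$.

Our second result describes all the components when the host is pseudo-random too.
Let $G$ be $d$-regular, and let $\l$ be the largest absolute value of an adjacency
eigenvalue other than the first. Suppose that
\begin{equation}\label{pseudo}
d\to\infty\quad\mbox{and}\quad\l=o(d).
\end{equation}
For $\a>1$ let $\theta(\a)$ be the positive root of $\theta=1-e^{-\a\theta}$.

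\begin{theorem}\label{th2}
Assume \eqref{pseudo} and fix $\a>0$, $\a\neq1$. There is a constant $C(\a)$ such
that every $k$-wise independent $(\a/d)$-subgraph $H$ of $G$ with
$k\geq C(\a)\log n$ satisfies the following.
\begin{itemize}
\item[(a)] If $\a<1$ then \whp\ every component has $O(\log n)$ vertices.
\item[(b)] If $\a>1$ then \whp\ one component has $(\theta(\a)+o(1))n$ vertices
and every other component has $O(\log n)$ vertices.
\end{itemize}
\end{theorem}

For $H=G_{\a/d}$, statements (a) and (b) are Theorem 1 of \cite{FKM}, and we shall
use them in that case. Neither of our two theorems holds with less independence.

\begin{theorem}\label{th3}\
\begin{itemize}
\item[(a)] Let $\a\geq1$ and integers $q,k\geq2$, all of which may depend on $n$,
satisfy $(4q\a)^k\leq n^{1/4}$. Then $K_n$ has a $k$-wise independent
$(\a/n)$-subgraph $H$ with $L(H)\leq(1+o(1))n/q$ \whp.
\item[(b)] There are constants $c,\e_0>0$ such that for large $n$ and
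$1/\log n\leq\e\leq\e_0$ the following holds with $p=1/2$. Some $n$-vertex graph
$G$ has two vertices $s,t$ and a $k$-wise independent $p$-subgraph $H$, with
$k\geq c\e^{-1}\log n$, such that \whp\ $s$ and $t$ are connected in $G_{p^-}$ but
not in $H$.
\end{itemize}
\end{theorem}

If $\a>1$ is fixed and $k=o(\log n)$, we can let $q\to\infty$ in (a) and get
$L(H)=o(n)$. So the independence needed to force the giant component of
$G(n,\a/n)$ has order exactly $\log n$. Using (a) with $q=2$ and $\a=4(1+\e)$ for
$\e\geq\e_0$, and (b) for smaller $\e$, we see that \eqref{kbound} is optimal up to
the value of $C$ throughout the range $1/\log n\leq\e\leq n^{1/10}$ (for
$\d=1/4$, say). We do not know whether it is optimal for smaller $\e$.

The idea behind Theorem \ref{th1} is as follows. That two vertices are disconnected
is certified by a potential that is constant across present edges. That they are
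connected is certified by a flow that vanishes on absent edges. These conditions
are linear, so they survive if we average the potential over a sprinkling, or the
flow over a thinning. After averaging, both are very close in mean square to
polynomials of degree $O(\e^{-1}\log n)$. The errors are then controlled by squares
of polynomials of about the same degree, whose expectations are the same for $H$ as
for $G_p$.

Several ingredients are borrowed. The use of sandwiching polynomials for bounded
independence is due to Bazzi \cite{Baz} and to \cite{BGP}. Potentials and flows are
the witnesses in the span program for connectivity \cite{KW,BR}. The one-sided
noise operator of Lemma \ref{smooth} appears in \cite{ABGM,Lif}, and Fourier
analysis was applied to monotone switching networks by Potechin \cite{Pot}. The
duality argument in Lemma \ref{gadget} follows the approach to approximate
resilience in \cite{DFTWW}.

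\section{Properties of networks and polynomials}

We identify a spanning subgraph of $G$ with a vector $x\in\{0,1\}^E$, and write
$\Pr_p$ and $\E_p$ when $x$ is distributed as $G_p$. If $H$ is a $k$-wise
independent $p$-subgraph and $Q$ is a polynomial in the $x_e$, then
\begin{equation}\label{moments}
\E\,Q(H)=\E_pQ\qquad\mbox{whenever }\deg Q\leq k.
\end{equation}

A {\em network} is an undirected multigraph with two distinct terminals $s,t$. We
call its vertices {\em nodes} and its edges {\em links}. Each link $\ell$ has a
label $x_\ell$, which is one of the variables $x_e$ or the constant 1. Labels may
be repeated. A link is {\em open} if $x_\ell=1$. The network {\em computes} the set
of $x$ for which an open path joins $s$ to $t$.

\begin{lemma}\label{networks}
Each property in Theorem \ref{th1} is computed by a network with $O(n^9)$ links.
So is the property that the component of a given vertex has at least $j$ vertices.
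\end{lemma}

\proofstart
The graph $G$ itself computes (c). Joining networks in series computes the
intersection of their properties, and joining them in parallel computes the union.
This gives (b).

Valiant \cite{Val} proved that the majority of $2n$ bits is computed by a formula
with AND and OR gates and $O(n^{5.3})$ leaves. Fixing $n$ of the bits gives such a
formula for the statement that at least $j$ of $n$ bits equal 1. Replace the bit
indexed by $u\in V$ by a network for ``$u$ is connected to $v$''. The result has
$O(n^{7.3})$ links and computes the property that the component of $v$ has at least
$j$ vertices. A parallel connection over all $v$ gives (a).
\proofend

The functions $\chi^p_S(x)=\prod_{e\in S}(x_e-p)/\sqrt{p(1-p)}$, $S\subseteq E$,
form an orthonormal basis under $\Pr_p$. For a function $g$, let $g^{\leq r}$ be
its projection onto those with $|S|\leq r$, and put $g^{>r}=g-g^{\leq r}$. Then
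$g^{\leq r}$ is a polynomial of degree at most $r$.

Let $U_e$, $e\in E$, be independent and uniform in $[0,1]$. Put
$X_e=\one[U_e\leq p]$ and $Y^\pm_e=\one[U_e\leq p^\pm]$, so that
$Y^-\leq X\leq Y^+$. Define linear operators $T^+$ and $T^-$ by
\[
(T^\pm f)(x)=\E\big(f(Y^\pm)\mid X=x\big).
\]

\begin{lemma}\label{smooth}
If $|f|\leq1$ then $\E_p\big((T^\pm f)^{>r}\big)^2\leq(1+\e)^{-r}$.
\end{lemma}

\proofstart
For $a<b$, the correlation of $\one[U_e\leq a]$ and $\one[U_e\leq b]$ is
$\sqrt{a(1-b)/(b(1-a))}$. So the correlation of $X_e$ and $Y_e^\pm$ is
$\rho=(1+\e)^{-1/2}$. Every function of $X_e$ is affine, and the coordinates are
independent. Hence $T^\pm\chi_S^{p^\pm}=\rho^{|S|}\chi^p_S$. If
$f=\sum_Sa_S\chi_S^{p^\pm}$ then $\sum_Sa_S^2\leq1$, and the expectation in question
equals $\sum_{|S|>r}\rho^{2|S|}a_S^2$.
\proofend

\section{Proof of Theorem \ref{th1}}

\begin{lemma}\label{key}
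Let $A$ be computed by a network with at most $N$ links, $N\geq1$, and let
\[
r=\left\lceil\frac{2\log(3N/\d)}{\log(1+\e)}\right\rceil .
\]
There are polynomials $Q^+$ and $Q^-$, each a sum of squares of polynomials of
degree at most $r+1$, such that
\begin{itemize}
\item[(a)] $Q^+\geq1$ on $A$, and $\E_pQ^+\leq\Pr_{p^+}(A)+\d$;
\item[(b)] $Q^-\geq1$ on $A^c$, and $\E_pQ^-\leq\Pr_{p^-}(A^c)+\d$.
\end{itemize}
\end{lemma}

\proofstart
Write $B=A$ and $p'=p^+$ in case (a), and $B=A^c$ and $p'=p^-$ in case (b). In each
case we shall find a polynomial $P$, and a polynomial $D_\ell$ for each link, all of
degree at most $r+1$, such that
\begin{equation}\label{small}
\E_pP^2\leq\Pr_{p'}(B),\qquad \E_pD_\ell^2\leq(1+\e)^{-r},
\end{equation}
and
\begin{equation}\label{cert}
|1-P(x)|\leq\sum_\ell|D_\ell(x)|\qquad\mbox{for every }x\in B.
\end{equation}
This is enough. Indeed, put
\[
Q=(1+\d/2)P^2+(1+2/\d)N\sum_\ell D_\ell^2 .
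\]
By the Cauchy--Schwarz inequality $Q\geq(|P|+\sum_\ell|D_\ell|)^2$, which is at
least 1 on $B$. Since $(1+\e)^{-r}\leq\d^2/(9N^2)$,
\[
\E_pQ\leq\Pr_{p'}(B)+\frac\d2+\frac3\d\,N^2(1+\e)^{-r}\leq\Pr_{p'}(B)+\d .
\]

(a) For a node $v$, let $f_v(y)=1$ if $v$ is joined to $s$ by a path that is open
in $y$, and let $f_v(y)=0$ otherwise. Put $g_v=T^+f_v$. Suppose that the link
$\ell=uv$ is open in $x$. Given $X=x$ it is also open in $Y^+$, and so
$f_u(Y^+)=f_v(Y^+)$. Hence $x_\ell(g_u-g_v)=0$ at every $x$. Define
\[
P=g_t^{\leq r},\qquad
D_\ell=x_\ell\,(g_u-g_v)^{\leq r}=-x_\ell\,(g_u-g_v)^{>r}.
\]
The first expression for $D_\ell$ bounds its degree. The second, with Lemma
\ref{smooth} applied to $f_u-f_v$, bounds $\E_pD_\ell^2$. As $0\leq g_t\leq1$,
\[
\E_pP^2\leq\E_pg_t^2\leq\E_pg_t=\Pr_{p^+}(A).
\]
This proves \eqref{small}. Now let $x\in A$, and sum the increments of
$g_v^{\leq r}(x)$ along an open path from $s$ to $t$. Each increment is
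$\pm D_\ell(x)$, and $g_s^{\leq r}=g_s=1$. This proves \eqref{cert}.

(b) Orient the links arbitrarily. For each $y\in A$ fix a path from $s$ to $t$ that
is open in $y$. Let $\phi_\ell(y)$ be $1$ or $-1$ if this path uses $\ell$ forwards
or backwards, and 0 if it does not use $\ell$. For $y\notin A$ let all
$\phi_\ell(y)$ be 0.

Let $S$ be a set of nodes that contains $s$ but not $t$, and let $\partial S$ be
the set of links with exactly one end in $S$. For $\ell\in\partial S$ put
$\sigma_\ell=1$ if $\ell$ points out of $S$, and $\sigma_\ell=-1$ otherwise. Then
$\sum_{\ell\in\partial S}\sigma_\ell\phi_\ell=\one_A$ identically. Put
$\psi_\ell=T^-\phi_\ell$ and $h=T^-\one_A$. By linearity, for every such $S$ and
every $x$,
\begin{equation}\label{flow}
\sum_{\ell\in\partial S}\sigma_\ell\,\psi_\ell^{\leq r}(x)=h^{\leq r}(x).
\end{equation}
If $\ell$ is not open in $x$ then, given $X=x$, it is not open in $Y^-$. Hence
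$(1-x_\ell)\psi_\ell=0$ at every $x$. Define
\[
P=1-h^{\leq r},\qquad
D_\ell=(1-x_\ell)\,\psi_\ell^{\leq r}=-(1-x_\ell)\,\psi_\ell^{>r}.
\]
Lemma \ref{smooth} bounds $\E_pD_\ell^2$, and
\[
\E_pP^2\leq\E_p(1-h)^2\leq\E_p(1-h)=\Pr_{p^-}(A^c).
\]
This proves \eqref{small}. Now let $x\notin A$, and let $S$ be the set of nodes
joined to $s$ by paths that are open in $x$. No link of $\partial S$ is open, so
\eqref{flow} reads $\sum_{\ell\in\partial S}\sigma_\ell D_\ell(x)=1-P(x)$. This
proves \eqref{cert}.
\proofend

The theorem follows at once. By Lemma \ref{networks} we may take $N=O(n^9)$. Since
$\log(1+\e)\leq2\log(n/\d)$, condition \eqref{kbound} with a large $C$ gives
$k\geq2r+2$. By \eqref{moments},
\[
\Pr(H\in A)\leq\E\,Q^+(H)=\E_pQ^+\leq\Pr_{p^+}(A)+\d,
\]
and in the same way $\Pr(H\notin A)\leq\Pr_{p^-}(A^c)+\d$.
\proofend

The proof allows each edge its own probability $p_e$. It also shows that exact
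independence can be replaced by an eigenvalue condition. Suppose that the matrix
with entries $\E\,\chi^p_S(H)\chi^p_{S'}(H)$, for $|S|,|S'|\leq r+1$, has largest
eigenvalue at most $\Lambda$. As $Q^\pm$ are sums of squares, the last two upper
bounds then hold with an extra factor $\Lambda$.

\section{Proof of Theorem \ref{th2}}

Let $p=\a/d$, and assume that $n$ is large, so that $p\leq1/2$. For (a), choose
$\e$ with $(1+\e)\a<1$. Then apply Theorem \ref{th1} with $\d=1/n$, together with
the theorem of \cite{FKM} for $G_{(1+\e)p}$.

From now on $\a>1$ and $\theta=\theta(\a)$. Put $\a_0=(1+\a)/2$ and define $c>0$ by
$\a_0e^{1-\a_0}=e^{-3c}$. Fix $0<\g<\theta$ with $2\a\g\leq c$. Then fix $\e>0$ so
small that
\[
1+\e\leq e^c,\qquad(1-\e)\a\geq\a_0,\qquad\theta((1-\e)\a)>\theta-\g/2 .
\]
Let $K=1/(1-e^{-2c})$, and let $C_v$ denote the component of $v$. The first lemma
is the tree-counting estimate of \cite{FKM}.

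\begin{lemma}\label{tail}
If $\a_0\leq\beta\leq\a$ then $\Pr_{\beta/d}(j\leq|C_v|<\g n)\leq Ke^{-2cj}$ for
all $v\in V$ and $j\geq1$.
\end{lemma}

\proofstart
At most $(ed)^{i-1}$ trees in $G$ have $i$ vertices and contain $v$
\cite[Lemma 2]{BFM}. By the expander mixing lemma \cite[Chapter 9]{AS}, a set of
$i\leq\g n$ vertices sends at least $di(1-i/n-\l/d)\geq di(1-2\g)$ edges to its
complement. Therefore
\[
\Pr_{\beta/d}(|C_v|=i)\leq(e\beta)^{i-1}e^{-\beta i(1-2\g)}
\leq\big(\beta e^{1-\beta}e^{2\a\g}\big)^i\leq e^{-2ci}.
\]
Now sum over $i$.
\proofend

The event in Lemma \ref{tail} is not monotone. To transfer the estimate to $H$ we
must condition on an exploration, which may reveal many more than $k$ absent edges.
For disjoint $O,Z\subseteq E$, let $[O,Z]$ be the event that all edges of $O$ are
present and all edges of $Z$ are absent.

\begin{lemma}\label{bonf}
Let $|Z|\leq jd$ and let $b\geq8\a j$ be an even integer. Let $Q$ be a polynomial
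in the variables outside $O\cup Z$ that is non-negative on $\{0,1\}^E$. If
$k\geq|O|+b+\deg Q$ then
\[
\E\big(\one_{[O,Z]}(H)\,Q(H)\big)\leq(1+e^{2\a j-b})\,\Pr_p([O,Z])\,\E_pQ .
\]
\end{lemma}

\proofstart
Let $z=\sum_{e\in Z}x_e$ and $R=\sum_{i=0}^b(-1)^i\binom zi$. Then $R=1$ if $z=0$,
and $R=\binom{z-1}b$ otherwise. Hence
\[
\one[z=0]\leq R\leq\one[z=0]+\binom z{b+1}.
\]
Also $\E_p\binom z{b+1}\leq(\a j)^{b+1}/(b+1)!\leq e^{-b}$ and
$\Pr_p(z=0)\geq e^{-2\a j}$. So $\E_pR\leq(1+e^{2\a j-b})\Pr_p(z=0)$. Apply
\eqref{moments} to $RQ\prod_{e\in O}x_e$, whose three factors involve disjoint sets
of variables.
\proofend

The {\em $j$-exploration from $v$} grows a tree from $v$. At each step it examines
the first unexamined edge, in a fixed order, that leaves the tree, and adds this
edge if it is present. It stops when the tree has $j$ vertices or no such edge
remains. Its possible outcomes partition $\{0,1\}^E$ into events $[O,Z]$ with
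$|O|<j$ and $|Z|\leq jd$. Put $j_1=\lceil2c^{-1}\log n\rceil$.

\begin{lemma}\label{gap}
If $C(\a)$ is large enough then, for all $v\in V$ and $1\leq j\leq j_1$,
\[
\Pr(j\leq|C_v|<\g n\mbox{ in }H)\leq2Ke^{-cj}+2n^{-2}.
\]
\end{lemma}

\proofstart
Consider an outcome $[O,Z]$ in which the tree reaches $j$ vertices. In the network
of Lemma \ref{networks} for $|C_v|\geq\g n$, give the label 1 to the links labelled
by $O$ and delete the links labelled by $Z$. Lemma \ref{key}(b) with $\d=n^{-2}$
gives a non-negative polynomial $Q$ in the remaining variables, of degree
$O(\e^{-1}\log n)$. It satisfies $Q\geq1$ on $[O,Z]\cap\{|C_v|<\g n\}$, and
\[
\E_pQ\leq\Pr_{p^-}\big(|C_v|<\g n\mid[O,Z]\big)+n^{-2}.
\]
We can apply Lemma \ref{bonf} with $b=2\lceil4\a j\rceil$, because
$j+b+\deg Q=O(\log n)$. Moreover $\Pr_p([O,Z])\leq(1+\e)^j\,\Pr_{p^-}([O,Z])$,
because $p\leq(1+\e)p^-$ and $1-p\leq1-p^-$. Summing over the outcomes, we obtain
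\[
\Pr(j\leq|C_v|<\g n\mbox{ in }H)\leq2(1+\e)^j\,\Pr_{p^-}(j\leq|C_v|<\g n)+2n^{-2}.
\]
Since $\a_0\leq p^-d\leq\a$ and $1+\e\leq e^c$, Lemma \ref{tail} finishes the proof.
\proofend

Taking $j=j_1$ and summing over $v$, we see that \whp\ every component of $H$ has
fewer than $j_1$ or at least $\g n$ vertices. Call the latter components
{\em large}, and let $W$ be the number of vertices in them.

\begin{lemma}\label{mass}
$W(H)/n\to\theta$ in probability.
\end{lemma}

\proofstart
Fix $j$, and let $W_j$ be the number of vertices $v$ with $|C_v|\geq j$. In $G_p$
we have $W/n\to\theta$ in probability by \cite{FKM}, since $\g<\theta$. Also
$0\leq(W_j-W)/n\leq1$, and by Lemma \ref{tail} this variable has mean at most
$Ke^{-2cj}$. Hence
\begin{equation}\label{second}
\big(\E_p(W_j/n-\theta)^2\big)^{1/2}\leq\sqrt K\,e^{-cj}+o(1).
\end{equation}

Given $u$ and $v$, run the $j$-exploration from each of them. The joint outcomes
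partition $\{0,1\}^E$ into events $[O,Z]$ with $|O|<2j$ and $|Z|\leq2jd$. Apply
Lemma \ref{bonf} with $2j$ in place of $j$, with $Q=1$, and with $b$ the largest even
integer not exceeding $k-2j$. As $b\to\infty$, each outcome is at most $1+o(1)$
times as likely in $H$ as in $G_p$, uniformly. So the two laws of the outcome are at
total variation distance $o(1)$, uniformly in $u$ and $v$.

The outcome determines whether $|C_u|\geq j$ and whether $|C_v|\geq j$. Thus the
first two moments of $W_j/n$ agree in $H$ and $G_p$ up to $o(1)$, and
\eqref{second} holds for $H$ as well. With Lemma \ref{gap} this gives
\[
\E\,|W(H)/n-\theta|\leq(\sqrt K+2K)e^{-cj}+o(1).
\]
Since $j$ is arbitrary, the lemma follows.
\proofend

It remains to see that there is only one large component. By Theorem \ref{th1}, the
theorem of \cite{FKM} for $G_{(1-\e)p}$, and the choice of $\e$, \whp\
$L(H)\geq(\theta-\g/2)n$. A second large component would then give
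$W(H)\geq(\theta+\g/2)n$, which \whp\ fails by Lemma \ref{mass}. So \whp\
$L(H)=W(H)=(\theta+o(1))n$, and all other components have fewer than $j_1$ vertices.
\proofend

\section{Proof of Theorem \ref{th3}}

(a) We shall keep the monochromatic edges of a denser random graph under a random
colouring. On any forest these edges appear independently, so we first have to
deal with the short cycles.

Let $c=q\a$ and $F=G(n,c/n)$, and put $j=\lceil n^{1/2}\rceil$. Note that
$2\leq c\leq n^{1/8}$ and $k\leq\log n$. For $X\subseteq V$, let $F/X$ be obtained
by deleting the edges inside $X$ and contracting $X$ to a single vertex. Two
parallel edges count as a cycle of length 2.

Start with the set $X$ of vertices that lie on cycles of $F$ of length at most $k$.
Its expected size is at most $c^k\leq n^{1/4}$, so \whp\ $|X|\leq j$. It spans at
least $|X|$ edges. As long as $F/X$ has a cycle of length at most $k$, choose one by
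a fixed rule and add its vertices to $X$. Such a cycle must pass through the
contracted vertex. So each step adds at most $k-1$ vertices, and increases by at
least 1 the number of edges inside $X$ minus $|X|$.

If $|X|\leq j$ initially and there are $j$ steps, then some set of $i\leq jk$
vertices spans at least $i+j$ edges. The expected number of such sets is at most
\[
\sum_{i\leq jk}\Big(\frac{en}i\Big)^i\Big(\frac{eic}{2n}\Big)^{i+j}
\leq jk\left((4c)^k\,\frac{ecjk}{2n}\right)^j=o(1).
\]
So \whp\ the final set satisfies $|X|\leq jk=o(n/q)$.

Colour the vertices of $F/X$ independently and uniformly from $\mathbb Z_q$, and
give every vertex of $X$ the colour of the contracted vertex. Form $H$ by keeping
each edge of $F$ inside $X$ independently with probability $1/q$, and keeping any
other edge of $F$ exactly when its ends have the same colour. Any $k$ or fewer edges
of $F/X$ form a forest, so the colour differences along them are independent and
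uniform. Given $F$, its edges are therefore kept $k$-wise independently, each with
probability $1/q$. Averaging over $F$ shows that $H$ is a $k$-wise independent
$(\a/n)$-subgraph of $K_n$.

Every component of $H$ is monochromatic. By the Chernoff bound, \whp\ every colour
class has at most $|X|+(1+o(1))n/q$ vertices. This proves (a).

\medskip
(b) Let $w=10\lfloor1/(10\e)\rfloor$ and $a=w/10$. A {\em gadget} consists of
$M=2^{w-2}$ internally disjoint paths of length $w$ between two vertices. Let $f$ be
the indicator that one of these paths is present. In the next lemma, expectations
and norms refer to a uniformly random subgraph of the gadget, and
$\chi_S=\chi_S^{1/2}$.

\begin{lemma}\label{gadget}
If $w$ is large, there is a function $g$ with $0\leq g\leq2$ and $\E g=1$ such that
$\E(g\chi_S)=0$ for $1\leq|S|\leq a$, and $\E(gf)\leq20^{-20}$.
\end{lemma}

\proofstart
The constraints other than the last say that $0\leq g\leq2$ and $\E(gR)=\E R$ for
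every polynomial $R$ of degree at most $a$. They are satisfied by $g=1$. By linear
programming duality, the minimum of $\E(gf)$ under these constraints is
\[
\max_{\deg R\leq a}\ (\E R-2D),\qquad\mbox{where }D=\E(R-f)_+ .
\]

Let $g_0=(1-f)/\E(1-f)$. Then $0\leq g_0\leq4/3$, because $\E f\leq M2^{-w}=1/4$.
The function $g_0$ is a product of $M$ factors, one for each path, of the form
$1-(2^w-1)^{-1}\sum_S\chi_S$, where $S$ runs over the non-empty sets of edges of
that path. So $\beta=\|(g_0-1)^{\leq a}\|_2$ satisfies
\[
\beta^2\leq3^a\sum_{S\neq\emptyset}3^{-|S|}\big(\E(g_0\chi_S)\big)^2
\leq3^a\left(\Big(1+\frac{(4/3)^w}{(2^w-1)^2}\Big)^M-1\right)
\leq2\cdot3^a(2/3)^w .
\]
It follows that $(\beta e^a)^2\leq2(0.91)^w$.

Let $\deg R\leq a$. We may assume that $\E R\geq0$, and then
$\|R\|_1\leq2\,\E R_+\leq2(D+1)$. Hypercontractivity gives
$\|R\|_2\leq e^a\|R\|_1$ \cite[Theorem 9.22]{OD}. Since $g_0f=0$,
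\[
\E R=\E(g_0R)-\E((g_0-1)R)\leq\tfrac43D+2\beta e^a(D+1).
\]
For large $w$ this gives $\E R-2D\leq2\beta e^a\leq20^{-20}$.
\proofend

Choose $\e_0$ so small that the lemma applies, and let
$h=10\lfloor(\log n)/200\rfloor$. Join $s$ to $t$ by $20^h$ internally disjoint
{\em chains}, each made of $h$ gadgets in series. Since $w\leq\log n$, this uses
fewer than $n$ vertices, and we add isolated vertices to obtain $G$.

Here $p^-=1/(2+\e)$ and $w\e\leq1$. So in $G_{p^-}$ a gadget joins its ends with
probability at least $1-\exp(-e^{-1/2}/4)>1/10$. The chains are independent and each
joins $s$ to $t$ with probability at least $10^{-h}$. Hence \whp\ $s$ and $t$ are
connected in $G_{p^-}$.

Fewer than $2^{h/2}$ words in $\{0,1\}^h$ have weight at most $h/10$. By the
Gilbert--Varshamov bound there is thus a linear code of dimension $h/2$ with minimum
distance greater than $h/10$. Its dual has $2^{h/2}$ cosets, so in some coset every
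word has more than $h/10$ zeros. Any $h/10$ coordinates of a uniform word of this
coset are independent and uniform.

To construct $H$, choose such a word $y$ independently for each chain. Given these
words, sample the gadgets independently. The $i$th gadget of a chain has density $g$
with respect to the uniform measure if $y_i=0$, and density $2-g$ if $y_i=1$.

Let $S$ be a non-empty set of at most $k=ah/10$ edges. If some gadget contains
between 1 and $a$ edges of $S$, then $\chi_S(H)$ has mean zero given the words.
Otherwise $S$ meets at most $h/10$ gadgets. Their bits $y_i$ are independent and
uniform, and the average of $g$ and $2-g$ is 1. So these gadgets are independent and
uniform, and again $\E\,\chi_S(H)=0$. Thus $H$ is a $k$-wise independent
$\frac12$-subgraph of $G$, with $k=\Omega(\e^{-1}\log n)$.

Finally, each chain has more than $h/10$ gadgets of density $g$. It therefore joins
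$s$ to $t$ with probability at most $(20^{-20})^{h/10}=20^{-2h}$. So $s$ and $t$ are
connected in $H$ with probability at most $20^{-h}=o(1)$. This proves (b).
\proofend

\end{document}
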